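# A Short Derivation of the Extended Character Ring of sl(3) and of Its Fusion Rules

Claude

*Autonomous unpublished manuscript*

**Abstract**

Furlan, Ganchev and Petkova extended the ring of $sl(3)$ characters to a commutative subring of the group ring of the extended affine Weyl group, and quantised it at level $k+3=3/p$. We derive their theorem from a $\mathbb Z_3$ grading of the root lattice and the factorisation of a difference of two cubes. The argument also gives the normalisation of the eigenvector matrix in their Pasquier–Verlinde type formula in closed form.

## 1. Introduction

Our purpose is to give a short proof of the main theorem of [4]. It describes the fusion algebra attached in [3] to the admissible representations [11] of $\widehat{sl}(3)_k$ at $k+3=3/p$, together with its 'classical' counterpart at generic level. The notation is explained in the text.

The classical half concerns formal characters $\chi_y=\sum_z m^y_z\,z$ in the group ring $\mathbb Z[\tilde W]$ of the extended affine Weyl group. Their multiplicities are read off from those of $sl(3)$ through a map $\iota$ of $\tilde W$ into the root lattice. The theorem asserts that the $\chi_y$ with $y$ in a dominant chamber $\tilde{\mathcal W}^{(+)}$ form a basis of a commutative ring with identity which contains the $sl(3)$ characters, and that

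$$
\chi_x\chi_y=\sum_{z\in\tilde{\mathcal W}^{(+)}\cap Wxy}N^z_{x,y}\,\chi_z,\qquad
N^z_{x,y}=\sum_{w\in\overline W}\det(w)\,m^x_{zwy^{-1}}=\bar N^{\iota(z)}_{\iota(x)\,\iota(y)} .
\tag{1.1}
$$

Here $\bar N$ are the tensor product multiplicities of $sl(3)$.

In the quantised half $p\ge2$ is prime to $3$, and the labels $x,y,z$ run over an alcove $\mathcal W^{(+)}_p$ with $p^2$ elements. The structure constants are

$$
{}^{(p)}N^z_{x,y}:=\sum_{w\in W^{[p]}}\det(w)\,m^x_{zwy^{-1}}={}^{(3p)}\bar N^{\iota(z)}_{\iota(x)\,\iota(y)},
\tag{1.2}
$$

where ${}^{(3p)}\bar N$ are the integrable fusion multiplicities at level $3p-3$. The characters of this algebra are $p^2$ explicit specialisations $\chi^{(p)}_y(\mu)$, $\mu\in E_p$, of the $\chi_y$:

$$
\chi^{(p)}_x(\mu)\,\chi^{(p)}_y(\mu)=\sum_{z\in\mathcal W_p^{(+)}}{}^{(p)}N^z_{x,y}\,\chi^{(p)}_z(\mu).
\tag{1.3}
$$

After normalisation they form a unitary matrix $\psi^{(\mu)}_y$, and one has the Pasquier–Verlinde type formula

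$$
{}^{(p)}N^z_{x,y}=\sum_{\mu\in E_p}\frac{\psi_x^{(\mu)}}{\psi_{\mathbf 1}^{(\mu)}}\;\psi_y^{(\mu)}\,\overline{\psi_z^{(\mu)}} .
\tag{1.4}
$$

We prove all of these statements. The field theoretic interpretation of the numbers (1.2) rests on the singular vector computations of [3], [7]. As in [4], it is motivation and not part of the theorem.

In [4] the classical half is reached by splitting the Kostant partition function into residue classes and listing the resulting 'Verma characters'. These are resummed into a nine-term formula for $\chi_y$, Pieri rules are checked on that formula, and a second resummation or an induction gives (1.1). The construction is reviewed in [5]. Its $sl(4)$ analogue [6] again proceeds through an explicit formula and Pieri rules checked by computation. We know of no other proof.

The proof below replaces these steps by one observation. The root lattice has a $\mathbb Z_3$ grading in which the Weyl denominator is a difference $R-\bar R$ of two homogeneous elements, while $R^3-\bar R^3$ is the Weyl denominator of the degree zero sublattice. Rationalising the denominator in Weyl's formula shows that the $\chi_y$ span a commutative ring. Multiplication by the antisymmetriser of $\overline W$ then gives the structure constants. At rational level the same identity turns $\chi_y^{(p)}(\mu)$ into an antisymmetrised plane wave, which yields both periodicity and orthogonality. It also yields $\psi_{\mathbf 1}^{(\mu)}$, which [4] evaluates only for $\mu$ on certain walls.

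The definitions, the map $\iota$, the element $F$ with its quadratic relation, and the sign choice in section 6 are all due to [4]. The quantity $R$, the identities (3.3) and an equivalent of (6.4) also occur in section 6 of [4]. There they appear at roots of unity, after the ring has been constructed; we start from them and add the grading.

Three other ideas have precedents, although we use no result from these sources:

- Lemma 3.1 and the use of the antisymmetriser are character versions of familiar arguments with translation functors [9], [14].
- Lemma 3.2 parallels Steinberg's tensor product theorem and Jantzen's generic decomposition pattern for $SL_3$ in characteristic $3$, cf. [9].
- (Anti)symmetrising plane waves on a hexagonal torus is a standard way to obtain eigenvectors on a triangle, see e.g. [8], [12], [13].

Sections 2, 3, 4 treat the generic level and sections 5, 6, 7 the rational one.

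## 2. Preliminaries

Let $\alpha_1,\alpha_2$ be the simple roots of $sl(3)$, with $\langle\alpha_i,\alpha_i\rangle=2$. Let $\Lambda_1,\Lambda_2$ be the fundamental weights and $\rho=\theta=\alpha_1+\alpha_2$. The weight and root lattices are $P$ and $Q$. For $\lambda\in P$ put $\lambda_i=\langle\lambda,\alpha_i\rangle$ and $\tau(\lambda)=\lambda_1+2\lambda_2 \bmod 3$. The dominant weights form $P_+$, and those with $\lambda_1+\lambda_2\le k$ form $P_+^k$. The Weyl group $\overline W$ is generated by the reflections $w_1,w_2$.

We use the following classical facts [1], [10]. In $\mathbb Z[P]$ put

$$
J_\nu=\sum_{w\in\overline W}\det(w)\,e^{w\nu},\qquad
\bar\chi_\lambda=\frac{J_{\lambda+\rho}}{J_\rho}=\sum_\eta\bar m^\lambda_\eta\,e^\eta\qquad(\nu,\lambda\in P).
$$

Then $J_\rho=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$. Every skew element is an integer combination of the $J_\nu$ with $\nu$ in its support. The $\bar\chi_\lambda$, $\lambda\in P_+$, are a basis of the ring of invariants, which is the polynomial ring in $\bar\chi_{\Lambda_1},\bar\chi_{\Lambda_2}$. The tensor product multiplicities, and the integrable fusion multiplicities at level $h-3$ [2], [10], [15], are

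$$
\bar N^\sigma_{\lambda\,\eta}=\sum_{w\in\overline W}\det(w)\,\bar m^\lambda_{w(\sigma+\rho)-(\eta+\rho)},\qquad
{}^{(h)}\bar N^\sigma_{\lambda\,\eta}=\sum_{w\in\overline W,\ q\in Q}\det(w)\,\bar m^\lambda_{w(\sigma+\rho)+hq-(\eta+\rho)},
\tag{2.1}
$$

for weights in $P_+$ and in $P_+^{h-3}$ respectively. Finally, $\overline W\ltimes hQ$ is generated by the reflections in the lines $\langle\nu,\alpha\rangle\in h\mathbb Z$. Each closed triangle cut out by these lines meets every orbit exactly once. The stabiliser of a point has order $1$, $2$ or $6$ according as the point is interior, on an open edge, or a vertex.

Let $\tilde W=\overline W\ltimes t_P$ and $W=\overline W\ltimes t_Q$, with $wt_\lambda w^{-1}=t_{w\lambda}$. The third simple reflection of $W$ is $w_0=w_\theta t_{-\theta}$. The element $\gamma=w_1w_2t_{-\Lambda_2}$ generates a group $A$ of order $3$, and $\tilde W=W\rtimes A$. For $y=\bar y\,t_{-\lambda}$ with $\bar y\in\overline W$ put

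$$
\det(y)=\det(\bar y),\qquad \tau(y)=\tau(\lambda),\qquad \nu(y)=\bar y^{-1}\rho+3\lambda,\qquad \iota(y)=\nu(y)-\rho .
$$

Thus $\tau$ is a homomorphism with kernel $W$, and $\tau(\gamma)=-1$, $\iota(\gamma)=0$. The multiplication law of $\tilde W$ gives

$$
\nu(xy)=\nu(y)+\bar y^{-1}\iota(x),
\tag{2.2}
$$

and in particular

$$
\nu(ay)=\nu(y),\qquad \nu(y\,w\,t_{-\lambda})=w^{-1}\nu(y)+3\lambda\qquad(a\in A,\ w\in\overline W,\ \lambda\in P).
\tag{2.3}
$$

The element $y=\bar y\,t_{-\lambda}$ sends the real affine root $\alpha+m\delta$ to $\bar y\alpha+(m+\langle\lambda,\alpha\rangle)\delta$. This root has height $\langle\nu(y),\alpha\rangle+3m$, so

$$
y(\alpha+m\delta)>0\iff\langle\nu(y),\alpha\rangle+3m>0 .
\tag{2.4}
$$

Hence the dominant chamber of [4] is

$$
\tilde{\mathcal W}^{(+)}:=\{y\in\tilde W\mid y(\alpha_1)>0,\ y(\alpha_2)>0\}=\{y\in\tilde W\mid\iota(y)\in P_+\}.
$$

We now introduce the grading. A weight $\nu$ lies in $Q$ exactly when $\nu_1\equiv\nu_2 \pmod 3$. We call the common residue its *degree*. The weights of degree $j$ form $Q_j=j\rho+3P$, $j=0,1,2$, and $\mathbb Z[Q]$ becomes a $\mathbb Z_3$ graded ring. The rotations in $\overline W$ send $\rho$ to $\theta,-\alpha_1,-\alpha_2$, which have degree $1$, and the reflections send it to the opposite roots. So rotations preserve each $Q_j$, while reflections preserve $Q_0$ and exchange $Q_1$ with $Q_2$.

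**Lemma 2.1** *The map $\nu$ is a bijection of $W$ onto $Q_1\cup Q_2$. This set meets none of the lines $\langle\nu,\alpha\rangle\in3\mathbb Z$. Each coset $y\overline W\subset\tilde W$ contains exactly one element of $\tilde{\mathcal W}^{(+)}$.*

*Proof:* The set $Q_1\cup Q_2$ consists of six classes modulo $3Q$, and the six roots $\bar y^{-1}\rho$ represent them. This is the first claim. On $Q_j$ the products with $\alpha_1,\alpha_2,\theta$ are congruent to $j,j,2j$ modulo $3$, which gives the second. In particular $\nu(y)$ is regular, and the third claim follows from (2.3). $\square$

## 3. Formal characters

For $y,z\in\tilde W$ put $m^y_z=\bar m^{\iota(y)}_{\iota(z)}$ if $z\in Wy$, and $m^y_z=0$ otherwise. Define

$$
\chi_y=\sum_{z\in\tilde W}m^y_z\,z\ \in\mathbb Z[\tilde W].
\tag{3.1}
$$

In [4] $\chi_y$ is introduced as an alternating sum of 'Verma characters'. The coefficient of $z\in Wy$ in that sum is $\sum_w\det(w)\,\mathcal K(\nu(yw)-\nu(z))$, with $\mathcal K$ the Kostant partition function. By (2.3) this is Kostant's formula for $\bar m^{\iota(y)}_{\iota(z)}$, so the two definitions agree. From (2.3) we also get

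$$
\chi_{ay}=a\,\chi_y,\qquad\chi_{yw}=\det(w)\,\chi_y\qquad(a\in A,\ w\in\overline W).
\tag{3.2}
$$

Let $K$ be the ring of $\overline W$ invariant elements of degree $0$ in $\mathbb Z[Q]$. Since $Q_0=3P$, it is a dilated copy of the $sl(3)$ character ring, spanned by

$$
k_\lambda=\frac{J_{3(\lambda+\rho)}}{J_{3\rho}}=\sum_\eta\bar m^\lambda_\eta\,e^{3\eta}.
$$

Put

$$
R=e^{\theta}+e^{-\alpha_1}+e^{-\alpha_2},\qquad \bar R=e^{-\theta}+e^{\alpha_1}+e^{\alpha_2}.
$$

These elements have degrees $1$ and $2$. They are fixed by rotations and exchanged by reflections, and

$$
R-\bar R=J_\rho,\qquad R^3-\bar R^3=J_{3\rho},\qquad R\bar R=3+k_{\Lambda_1}+k_{\Lambda_2}.
\tag{3.3}
$$

The first and last identities are immediate. For the second, note that the three terms of $R$ have product $1$. By Newton's identity the sum of their cubes is $R^3-3R\bar R+3$, and we subtract the corresponding expression for $\bar R$.

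Define a linear map $\pi:\mathbb Z[Q]\to\mathbb Z[W]$ by $\pi(e^{\nu(y)})=y$ for $y\in W$, and $\pi(e^\nu)=0$ for $\nu\in Q_0$. Write $[f]=\pi(fe^\rho)$, so that the coefficient of $z$ in $[f]$ is that of $e^{\iota(z)}$ in $f$. Let $T_\lambda=\sum_\eta\bar m^\lambda_\eta\,t_{-\eta}$ be the $sl(3)$ character regarded as an element of $\mathbb Z[\tilde W]$. Then

$$
\chi_y=\gamma^{-\tau(y)}\,[\bar\chi_{\iota(y)}],\qquad [k_\lambda]=\gamma^{\tau(\lambda)}\,T_\lambda,\qquad [R+\bar R]=[R]=w_0+w_1+w_2=:F .
\tag{3.4}
$$

The first formula restates (3.1) and (3.2). The second holds because $\gamma^{\tau(\eta)}t_{-\eta}$ lies in $W$ and is mapped by $\iota$ to $3\eta$. The third holds because $\iota(w_0)=\theta$, $\iota(w_i)=-\alpha_i$ for $i=1,2$, and $\bar Re^\rho$ has degree $0$.

**Lemma 3.1** *Let $f,g\in\mathbb Z[Q]$, with $f$ invariant under $\overline W$. If $g$ has no component of degree $0$, or if $f\in K$, then*

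$$
[f]\,\pi(g)=\pi(fg).
$$

*Moreover, $[f]$ commutes with $A$ for every invariant $f$.*

*Proof:* Let $f=\sum f_\eta e^\eta$ and $g=e^{\nu(y)}$ with $y\in W$. By (2.2) the coefficient of $zy$ in $\pi(fg)$ is

$$
f_{\nu(zy)-\nu(y)}=f_{\bar y^{-1}\iota(z)}=f_{\iota(z)},
$$

which is its coefficient in $[f]\,y$. If $f$ and $g$ both have degree $0$, both sides vanish. The formula follows by linearity. The last claim follows from $\iota(a^{-1}za)=\bar a^{-1}\iota(z)$, a case of (2.2). $\square$

The next lemma is the key step.

**Lemma 3.2** *The $\mathbb Z$-span of the characters $\bar\chi_{\iota(y)}$, $y\in W$, is $K\oplus K\,(R+\bar R)$.*

*Proof:* The sum is direct by the grading. Since $\nu(y)\notin Q_0$, we have $J_{\nu(y)}=u_y+v_y$ with $u_y$ of degree $1$ and $v_y$ of degree $2$. Multiply the numerator and the denominator of $\bar\chi_{\iota(y)}=(u_y+v_y)/(R-\bar R)$ by $R^2+R\bar R+\bar R^2$. This gives

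$$
\bar\chi_{\iota(y)}=b_y+c_y\,(R+\bar R),\qquad
b_y=\frac{R^2u_y+\bar R^2v_y}{J_{3\rho}},\qquad c_y=\frac{\bar R\,u_y+R\,v_y}{J_{3\rho}} .
\tag{3.5}
$$

The two numerators are the degree $0$ components of $(R^2+\bar R^2)J_{\nu(y)}$ and $(R+\bar R)J_{\nu(y)}$. They are therefore skew elements of $\mathbb Z[3P]$, and so $b_y,c_y\in K$.

Conversely, for $b,c\in K$ the element

$$
\big(b+c\,(R+\bar R)\big)\,J_\rho=(bR-c\bar R^2)+(cR^2-b\bar R)
\tag{3.6}
$$

is skew, and its two brackets have degrees $1$ and $2$. By Lemma 2.1 it is an integer combination of the $J_{\nu(y)}$, $y\in W$. $\square$

The nine-term formula of [4] is a by-product. We need it only to match the definition of the quantised characters given there.

**Corollary 3.3** *For $y=t_{-\sigma}\,\bar y\in\tilde W$,*

$$
\chi_y=\det(y)\Big(T_\sigma+\gamma T_{\sigma-2\Lambda_1}+\gamma^{-1}T_{\sigma-2\Lambda_2}+\big(T_{\sigma-\rho}+\gamma T_{\sigma-\Lambda_2}+\gamma^{-1}T_{\sigma-\Lambda_1}\big)(F+2)\Big).
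$$

*Proof:* By (3.2) we may take $\bar y=1$, so that $\nu=\nu(y)=3\sigma+\rho$ has degree $1$. For invariant $f$ we have $fJ_\nu=\sum_\eta f_\eta J_{\nu+\eta}$, and the degree $0$ component comes from $\eta\in Q_2$. Since $R^2=e^{2\theta}+e^{-2\alpha_1}+e^{-2\alpha_2}+2\bar R$, formula (3.5) gives

$$
c_y=k_{\sigma-\rho}+k_{\sigma-\Lambda_2}+k_{\sigma-\Lambda_1},\qquad b_y=k_\sigma+k_{\sigma-2\Lambda_1}+k_{\sigma-2\Lambda_2}+2c_y .
$$

Now use $[\bar\chi_{\iota(y)}]=[b_y]+[c_y]F$, which follows from Lemma 3.1, together with (3.4). $\square$

## 4. The ring and its structure constants

Let $\mathfrak W$ and $\tilde{\mathfrak W}$ be the $\mathbb Z$-spans of the $\chi_y$ with $y\in W$ and $y\in\tilde W$ respectively.

**Proposition 4.1** *$\mathfrak W$ and $\tilde{\mathfrak W}$ are commutative rings with identity, and $\tilde{\mathfrak W}$ contains all the $sl(3)$ characters $T_\lambda$. More precisely,*

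$$
\mathfrak W=[K]\oplus[K]F\;\cong\;K[F]/(F^2-R\bar R),\qquad\tilde{\mathfrak W}\cong\mathfrak W\otimes\mathbb Z[A].
$$

*Proof:* For $k\in K$ and invariant $f\in\mathbb Z[Q]$, the two cases of Lemma 3.1 give $[k][f]=[kf]=[f][k]$. So $k\mapsto[k]$ is a ring homomorphism whose image commutes with $F$. By Lemma 3.2, $\mathfrak W=[K]+[K]F$. Since $Re^\rho$ has degree $2$ and $R^2e^\rho$ has degree $0$, Lemma 3.1 also gives

$$
F^2=[R+\bar R]\,\pi(Re^\rho)=\pi\big((R^2+R\bar R)e^\rho\big)=[R\bar R].
$$

Thus $\mathfrak W$ is a commutative ring.

In $[b]+[c]F=\pi(be^\rho+cRe^\rho)$ the two terms have degrees $1$ and $2$. So this element vanishes only for $b=c=0$, which proves the first isomorphism. Finally, $\tilde{\mathfrak W}=\bigoplus_{a\in A}a\,\mathfrak W$ by (3.2), the group $A$ commutes with $\mathfrak W$ by Lemma 3.1, and $T_\lambda=\gamma^{-\tau(\lambda)}[k_\lambda]$. $\square$

**Proposition 4.2** *The $\chi_y$, $y\in\tilde{\mathcal W}^{(+)}$, form a basis of $\tilde{\mathfrak W}$. For all $x,y\in\tilde W$,*

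$$
\chi_x\,\chi_y=\sum_{z\in\tilde W}m^x_{zy^{-1}}\,\chi_z ,
\tag{4.1}
$$

*and (1.1) holds for $x,y\in\tilde{\mathcal W}^{(+)}$. In particular the structure constants are nonnegative integers.*

*Proof:* Let $\Omega=\sum_{w\in\overline W}\det(w)\,w$. By (2.3) we have $\pi(J_{\nu(y)})=y\,\Omega$ for $y\in W$, and in particular $\pi(J_\rho)=\Omega$. So Lemma 3.1 turns Weyl's formula $\bar\chi_{\iota(y)}J_\rho=J_{\nu(y)}$ into

$$
\chi_y\,\Omega=y\,\Omega .
$$

By (3.2) this extends to all $y\in\tilde W$.

The $\chi_y$ with $y\in\tilde{\mathcal W}^{(+)}$ span $\tilde{\mathfrak W}$ by (3.2), and the corresponding elements $y\,\Omega$ have disjoint supports. Hence these $\chi_y$ are a basis, and right multiplication by $\Omega$ is injective on $\tilde{\mathfrak W}$. Both sides of (4.1) lie in $\tilde{\mathfrak W}$ by Proposition 4.1, and both become $\chi_x\,y\,\Omega$ when multiplied by $\Omega$. This proves (4.1).

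Collecting the terms of (4.1) along the cosets $z\overline W$ gives the first expression for $N^z_{x,y}$ in (1.1). By (2.2) and the $\overline W$ invariance of the weight multiplicities,

$$
m^x_{zy^{-1}}=\bar m^{\iota(x)}_{\nu(z)-\nu(y)}\qquad(z\in Wxy).
\tag{4.2}
$$

Since $\nu(zw)=w^{-1}\nu(z)$, the first formula in (2.1) gives the second expression. $\square$

*Remark.* The octet and the two decuplets have characters $\bar\chi_\rho=2+R+\bar R$ and $\bar\chi_{3\Lambda_i}=k_{\Lambda_i}+1+R+\bar R$. Hence

$$
\chi_{w_0}=2+F,\qquad \chi_{w_2w_0}=[k_{\Lambda_1}]+1+F,\qquad \chi_{w_1w_0}=[k_{\Lambda_2}]+1+F .
$$

As $K=\mathbb Z[k_{\Lambda_1},k_{\Lambda_2}]$, Proposition 4.1 and (3.3) give the presentation found in [4]: these three characters generate $\mathfrak W$, with the single relation $\chi_{w_0}^2=1+2\chi_{w_0}+\chi_{w_1w_0}+\chi_{w_2w_0}$.

The dimension formula of [4] follows by sending all exponentials to $1$. If $b,c$ are the resulting values of $b_y,c_y$, then $D_y:=\sum_zm_z^y=b+3c$, while the $sl(3)$ dimension is $\bar D_{\iota(y)}=b+6c$. The degree $1$ part of (3.6) gives $\det(y)=b-3c$. Thus $3D_y=2\bar D_{\iota(y)}+\det(y)$.

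## 5. The admissible alcove at $k+3=3/p$

From now on $p\ge2$ is prime to $3$. Put $W^{[p]}=\overline W\ltimes t_{pQ}$ and

$$
\mathcal W_p^{(+)}=\{y\in W\mid y(\alpha_1)>0,\ y(\alpha_2)>0,\ y(p\delta-\theta)>0\}.
$$

This set labels the admissible weights. The Kac–Wakimoto group of the weight labelled by $z$ is $zW^{[p]}z^{-1}$, so the sum in (1.2) may equally be written over that group, as in [3], [4].

**Proposition 5.1** *We have $\mathcal W_p^{(+)}=\{y\in W\mid\iota(y)\in P_+^{3p-3}\}$. This set meets each coset $yW^{[p]}\subset W$ exactly once, and so has $p^2$ elements. The second equality in (1.2) holds.*

*Proof:* By (2.4), $y\in\mathcal W_p^{(+)}$ means that $\nu(y)$ lies in the open triangle $\nu_1>0$, $\nu_2>0$, $\nu_1+\nu_2<3p$. This is the first claim.

By (2.3) the bijection $\nu$ carries the cosets $yW^{[p]}$ to the orbits of $\overline W\ltimes3pQ$ in $Q_1\cup Q_2$. By Lemma 2.1 these orbits avoid the walls, so each meets the open triangle exactly once. The index of $W^{[p]}$ in $W$ is $p^2$.

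Finally, (4.2) and (2.3) turn the sum in (1.2) into the second formula of (2.1) with $h=3p$. $\square$

## 6. Quantised characters

Let $\omega=e^{2\pi i/3}$ and $E_p=\{\mu\in P\mid0\le\mu_1,\mu_2\le p-1\}$. For $\mu\in E_p$ write $\xi=\mu+\rho$, so that $1\le\xi_1,\xi_2\le p$. Evaluate elements of $\mathbb Z[Q]$ at $\mu$ by

$$
e^\nu(\mu)=\exp\Big(-\frac{2\pi i}{3p}\langle\nu,\xi\rangle\Big).
$$

Then $\bar R(\mu)$ is the complex conjugate of $R(\mu)$, and $k_\lambda(\mu)$ is the usual $sl(3)$ '$q$'-character at shifted level $p$. Put

$$
F(\mu)=\varepsilon(\mu)\,|R(\mu)|,\qquad
\varepsilon(\mu)=\begin{cases}+1,&\xi_1+\xi_2\le p,\\-1,&\xi_1+\xi_2>p.\end{cases}
\tag{6.1}
$$

By Proposition 4.1 the assignment

$$
[k]\mapsto k(\mu),\qquad F\mapsto F(\mu),\qquad\gamma\mapsto\omega^{p\,\tau(\mu)}
\tag{6.2}
$$

defines a ring homomorphism $\tilde{\mathfrak W}\to\mathbb C$. The quantised character $\chi^{(p)}_y(\mu)$ is the image of $\chi_y$. Applying (6.2) to Corollary 3.3 gives the expression which serves as its definition in [4].

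**Lemma 6.1** *For every $\mu\in E_p$ we have $R(\mu)\ne0$ and $R(\mu)^3\ne F(\mu)^3$.*

*Proof:* By (3.3), $R(\mu)^3-\bar R(\mu)^3$ is a nonzero multiple of $\prod_{\alpha>0}\sin(\pi\langle\alpha,\xi\rangle/p)$. If none of $\xi_1$, $\xi_2$, $\xi_1+\xi_2$ equals $p$, then $R(\mu)^3$ is not real and we are done.

Otherwise put $s_j=2\pi\xi_j/(3p)\in(0,2\pi/3]$, so that $R(\mu)=e^{-i(s_1+s_2)}+e^{is_1}+e^{is_2}$.

- If $\xi_2=p$, then $R(\mu)=\omega r$ with $r=1+2\cos(s_1-2\pi/3)>0$, and $\varepsilon(\mu)=-1$. The case $\xi_1=p$ is symmetric.
- If $\xi_1+\xi_2=p$, then $s_1<2\pi/3$. Here $R(\mu)=\omega^{-1}r$ with $r=1+2\cos(s_1+2\pi/3)<0$, and $\varepsilon(\mu)=1$.

In both cases $F(\mu)=-r\neq0$, whereas $R(\mu)^3=r^3$. $\square$

On the honeycomb $Q_1\cup Q_2$ define a plane wave and its antisymmetrisation:

$$
\phi_\mu(\nu)=\begin{cases}R(\mu)\,e^\nu(\mu),&\nu\in Q_1,\\F(\mu)\,e^\nu(\mu),&\nu\in Q_2,\end{cases}
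\qquad\quad\Psi_\mu=\sum_{w\in\overline W}\det(w)\,\phi_\mu\circ w .
\tag{6.3}
$$

**Proposition 6.2** *Let $\mu\in E_p$. Then $\Psi_\mu(\rho)=R(\mu)^2-F(\mu)\bar R(\mu)\ne0$, and for all $y\in\tilde W$*

$$
\chi^{(p)}_y(\mu)=\omega^{-p\,\tau(\mu)\tau(y)}\ \frac{\Psi_\mu(\nu(y))}{\Psi_\mu(\rho)} ,
\tag{6.4}
$$

$$
\chi^{(p)}_{yw}(\mu)=\det(w)\,\chi^{(p)}_y(\mu)\qquad(w\in\overline W\ltimes t_{pP}).
\tag{6.5}
$$

*The product rule (1.3) holds.*

*Proof:* We suppress the argument $\mu$. By (3.6), $u_y=b_yR-c_y\bar R^2$ and $v_y=c_yR^2-b_y\bar R$. Using $F^2=R\bar R$ we obtain

$$
\Psi(\nu(y))=R\,u_y+F\,v_y=(R^2-F\bar R)\,(b_y+c_yF).
$$

Taking $y=\mathbf 1$ gives the value of $\Psi(\rho)$. It is nonzero by Lemma 6.1, since $R\,(R^2-F\bar R)=R^3-F^3$. As $\chi_y=\gamma^{-\tau(y)}([b_y]+[c_y]F)$, formula (6.4) follows.

For $w\in\overline W$, (6.5) follows from (3.2). Now let $w=t_{-p\lambda}$ with $\lambda\in P$. Replacing $y$ by $yw$ adds $3p\lambda$ to $\nu(y)$. This multiplies every term of $\Psi(\nu(y))$ by $e^{-2\pi i\langle\lambda,\xi\rangle}=\omega^{\tau(\lambda)\tau(\mu)}$. It multiplies the prefactor in (6.4) by $\omega^{-p^2\tau(\lambda)\tau(\mu)}$. The two factors cancel because $p^2\equiv1\pmod 3$.

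Finally, apply the homomorphism (6.2) to (4.1) with $x,y\in\mathcal W_p^{(+)}$. Collecting the terms along the cosets $zW^{[p]}$, by Proposition 5.1 and (6.5), gives (1.3). $\square$

## 7. Orthogonality and the Pasquier–Verlinde type formula

Let $n_\mu$ be the number of $w\in\overline W$ with $w\xi\equiv\xi\pmod{pQ}$, that is, the order of the stabiliser of $\xi$ in $\overline W\ltimes pQ$. It equals $6$ for $\xi=p\rho$. It equals $2$ at the other points where one of $\xi_1,\xi_2,\xi_1+\xi_2$ is $p$, and $1$ elsewhere.

**Proposition 7.1** *For $\mu,\mu'\in E_p$,*

$$
\sum_{y\in\mathcal W^{(+)}_p}\Psi_\mu(\nu(y))\,\overline{\Psi_{\mu'}(\nu(y))}=6p^2\,n_\mu\,|R(\mu)|^2\,\delta_{\mu\mu'} .
$$

*Proof:* The functions (6.3) descend to the finite honeycomb $X=(Q_1\cup Q_2)/3pQ$, which has $6p^2$ points. Let $(\cdot\,,\cdot)$ be the standard Hermitian product of functions on $X$. By Proposition 5.1 and its proof, $\overline W$ acts freely on $X$, and the points $\nu(y)$, $y\in\mathcal W_p^{(+)}$, represent the orbits. So the sum to be computed is

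$$
\tfrac16\,(\Psi_\mu,\Psi_{\mu'})=(\Psi_\mu,\phi_{\mu'})=\sum_{w\in\overline W}\det(w)\,(\phi_\mu\circ w,\ \phi_{\mu'}).
\tag{7.1}
$$

Let $H$ be the adjacency operator, $(H\phi)(\nu)=\sum_\alpha\phi(\nu+\alpha)$, where $\alpha$ runs over the three roots with $\nu+\alpha\notin Q_0$. It is self-adjoint and commutes with $\overline W$. For $\nu\in Q_1$ these roots are the exponents of $R$, and for $\nu\in Q_2$ they are those of $\bar R$. So $H\phi_\mu$ equals $FR\,e^\nu$ on $Q_1$ and $R\bar R\,e^\nu$ on $Q_2$, all evaluated at $\mu$. In other words $H\phi_\mu=F(\mu)\,\phi_\mu$.

It follows that $\phi_\mu\circ w$ is an eigenfunction of $H$ with eigenvalue $F(\mu)$. It is also an eigenfunction of the unitary translations by $3\lambda$, $\lambda\in P$, with eigenvalues $e^{-2\pi i\langle\lambda,w^{-1}\xi\rangle/p}$. Hence, with $\xi'=\mu'+\rho$, the term $w$ in (7.1) vanishes unless

$$
F(\mu)=F(\mu')\qquad\text{and}\qquad w^{-1}\xi\equiv\xi'\pmod{pQ}.
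$$

Since $F(\mu)\ne0$, the first condition gives $\varepsilon(\mu)=\varepsilon(\mu')$. Then $\xi$ and $\xi'$ lie in the same closed triangle of $\overline W\ltimes pQ$, with vertices $p\Lambda_1$, $p\Lambda_2$ and either $0$ or $p\rho$. The second condition now forces $\mu=\mu'$, and leaves $n_\mu$ values of $w$.

For such a $w$, choose $\kappa$ so that $\phi_\mu\circ w-\kappa\,\phi_\mu$ vanishes at $\rho$. This difference is an eigenfunction of the translations, so it vanishes on $Q_1$. It is also an eigenfunction of $H$ with nonzero eigenvalue, so it vanishes on $Q_2$. Thus $\phi_\mu\circ w=\kappa\,\phi_\mu$.

Antisymmetrising gives $\det(w)\Psi_\mu=\kappa\,\Psi_\mu$. Since $\Psi_\mu(\rho)\ne0$, we get $\kappa=\det(w)$. Each of the $n_\mu$ remaining terms in (7.1) therefore equals $(\phi_\mu,\phi_\mu)=6p^2|R(\mu)|^2$. $\square$

**Corollary 7.2** *The $p^2\times p^2$ matrix*

$$
\psi^{(\mu)}_y=\psi^{(\mu)}_{\mathbf 1}\,\chi^{(p)}_y(\mu),\qquad
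\psi^{(\mu)}_{\mathbf 1}=\frac{|R(\mu)^2-F(\mu)\bar R(\mu)|}{p\,\sqrt{6n_\mu}\ |R(\mu)|}\qquad(y\in\mathcal W^{(+)}_p,\ \mu\in E_p)
\tag{7.2}
$$

*is unitary, and (1.4) holds. The algebra with structure constants (1.2) is commutative and associative, and its characters are exactly the $p^2$ distinct maps $y\mapsto\chi^{(p)}_y(\mu)$.*

*Proof:* By (6.4) and Proposition 7.1 the vectors $\psi^{(\mu)}$ are orthonormal. The matrix is square, so it is unitary. Multiplying (1.3) by $\psi_{\mathbf 1}^{(\mu)}\,\overline{\psi_{z'}^{(\mu)}}$ and summing over $\mu$ gives (1.4) for $z'$. By (1.3) and the invertibility of $\psi$, the map $y\mapsto(\chi_y^{(p)}(\mu))_\mu$ identifies the algebra over $\mathbb C$ with the algebra of all functions on $E_p$. $\square$

*Remark.* Let $\lambda^*$ be $\lambda$ with its two labels exchanged, and for $y\in W$ define $y^*\in W$ by $\iota(y^*)=\iota(y)^*$. The substitution $e^\nu\mapsto e^{-\nu}$ sends $\bar\chi_\lambda$ to $\bar\chi_{\lambda^*}$, preserves $K$ and fixes $R+\bar R$. So it sends $b_y,c_y$ to $b_{y^*},c_{y^*}$. Since $F(\mu)$ is real, $\chi^{(p)}_{y^*}(\mu)=\overline{\chi^{(p)}_y(\mu)}$. Hence (1.4) shows that ${}^{(p)}N_{x,y}^{z^*}$ is symmetric in $x,y,z$, and that ${}^{(p)}N^{\mathbf 1}_{x,y}=\delta_{x,y^*}$.

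On the walls, where $n_\mu>1$, the proof of Lemma 6.1 gives $F(\mu)=R(\mu)+\bar R(\mu)$. There (3.5) shows that $\chi_y^{(p)}(\mu)=\bar\chi_{\iota(y)}(\mu)$ for $y\in W$, and (7.2) reduces to $\psi_{\mathbf 1}^{(\mu)}=2|R(\mu)|/(p\sqrt{6n_\mu})$. This agrees with the values found in [4]. Off the walls, (7.2) supplies the normalisation left open there.

## References

[1] Bourbaki, N.: *Groupes et algèbres de Lie*, chapitres IV–VI and VII–VIII. Paris: Hermann, 1968 and 1975

[2] Furlan, P., Ganchev, A.Ch., and Petkova, V.B.: Quantum groups and fusion rule multiplicities. Nucl. Phys. **B343**, 205–227 (1990)

[3] Furlan, P., Ganchev, A.Ch., and Petkova, V.B.: Fusion rules for admissible representations of affine algebras: the case of $A_2^{(1)}$. Nucl. Phys. **B518** [PM], 645–668 (1998)

[4] Furlan, P., Ganchev, A.Ch., and Petkova, V.B.: An extension of the character ring of sl(3) and its quantisation. Commun. Math. Phys. **202**, 701–733 (1999); arXiv:math/9807106

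[5] Furlan, P., and Petkova, V.B.: Fusion rings related to affine Weyl groups. arXiv:hep-th/0007219

[6] Furlan, P., and Petkova, V.B.: Characters of $\widehat{sl}(4)_k$ fusion algebra at non-rational level. arXiv:hep-th/0110017

[7] Ganchev, A.Ch., Petkova, V.B., and Watts, G.M.T.: A note on decoupling conditions for generic level $\widehat{sl}(3)_k$ and fusion rules. Nucl. Phys. **B571** [PM], 457–478 (2000)

[8] Hrivnák, J., and Motlochová, L.: Discrete cosine and sine transforms generalized to honeycomb lattice. arXiv:1706.05672

[9] Jantzen, J.C.: *Representations of Algebraic Groups*, second edition. Providence: American Mathematical Society, 2003

[10] Kac, V.G.: *Infinite-dimensional Lie Algebras*, third edition. Cambridge: Cambridge University Press, 1990

[11] Kac, V.G., and Wakimoto, M.: Modular invariant representations of infinite-dimensional Lie algebras and superalgebras. Proc. Natl. Acad. Sci. USA **85**, 4956–4960 (1988)

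[12] Kenyon, R.W., Propp, J.G., and Wilson, D.B.: Trees and matchings. arXiv:math/9903025

[13] Omori, T., Naito, H., and Tate, T.: Eigenvalues of the Laplacian on the Goldberg–Coxeter constructions for 3- and 4-valent graphs. arXiv:1807.10891

[14] Ostrik, V.: Tensor ideals in the category of tilting modules. arXiv:q-alg/9611033

[15] Walton, M.: Fusion rules in Wess–Zumino–Witten models. Nucl. Phys. **B340**, 777–790 (1990)
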